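\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{question}{Main Question}
\newtheorem*{maintwo}{Main Theorem for $g=2$}
\newtheorem*{mainfive}{Main Theorem for $g=5$}
\newtheorem*{mainsix}{Main Theorem for $g=6$}
\newtheorem*{mainnine}{Main Theorem for $g=9$}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\title{The range of rationality of moduli spaces of pointed curves of low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
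\keywords{Pointed curve, Moduli space, Rationality, Unirationality}

\begin{document}

\begin{abstract}
We prove that $\M_{5,13}$ and $\M_{5,14}$ are rational, and that $\M_{6,n}$ is rational for $1\le n\le15$. This decides the rationality of $\M_{g,n}$ for $3\le g\le6$ and every $n\ge1$. We also prove that $\M_{9,11}$ is rational and that $\M_{2,13}$ and $\M_{9,12}$ are unirational, which decides unirationality in genus $2$ and $9$.
\end{abstract}

\maketitle

\section{Introduction and notation}

The moduli space $\M_{g,n}$ of smooth complex curves of genus $g\ge2$ with $n$ ordered points is of general type when $n$ is large. In low genus it is natural to look for the exact value of $n$ at which it stops being rational.

Upper bounds come from the Kodaira dimension. By work of Logan [Lg], Schwarz [Sc] and de Preter [dP] (see also Table~1 of [K--T]), one has $\kappa(\overline\M_{g,n})\ge0$ for $n>r(g)$, where
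\[
\begin{array}{c|cccccc}
g&2&3&4&5&6&9\\ \hline
r(g)&13&14&15&14&15&12
\end{array}
\]
In the other direction, Casnati and Fontanari [C--F] proved that $\M_{g,n}$ is rational for $g=2,3,4,5$ and $1\le n\le 12,14,15,12$ respectively. We prove the following.

\begin{main}
The moduli space $\M_{g,n}$ is rational for $g=5$ and $13\le n\le14$, for $g=6$ and $1\le n\le15$, and for $g=9$ and $n=11$. The spaces $\M_{2,13}$ and $\M_{9,12}$ are unirational.
\end{main}

Together with the results just quoted, this gives the exact ranges.

\begin{cor}
Let $n\ge1$. For $3\le g\le6$, the space $\M_{g,n}$ is rational if and only if $n\le r(g)$. For $g=2$ and $g=9$, it is unirational if and only if $n\le r(g)$.
\end{cor}

Let us compare this with earlier work. In genus $6$, rationality was known for $n\le8$ [B--C--F] and unirationality for $n\le15$. In the other genera even unirationality is new, as far as we know. Table~1 of [K--T] records it for $n\le12$, $12$, $9$ in genus $2$, $5$, $9$, and records uniruledness for $n\le13$, $14$, $10$ (see also [A--B] and [F--V]). R\'\i os Ortiz [RO] has recently proved that $\M_g$ is stably rational for $g\le10$, and has announced stable rationality results for pointed curves.

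The usual parametrizations pass a curve through general points of an ambient variety, so they stop when the marked points no longer impose independent conditions. To go further, we choose first the space $R$ of linear relations among the points, and then solve for the points. In genus $5$ this is a Gram--Schmidt process, similar to the classical one for self-associated sets [E--P]. In genus $2$ and $9$ two quadratic equations remain, and we use the theory of intersections of two quadrics over non-closed fields [C--S--S]. Genus $6$ needs only Shepherd-Barron's model, already used in [B--C--F], and the rationality of quintic del Pezzo surfaces over any field.

We have not been able to decide the following. Its first half is the only case left open for $2\le g\le6$.

\begin{question}
Are $\M_{2,13}$ and $\M_{9,12}$ rational?
\end{question}

\subsection*{Notation}
We work over $\C$. Birational equivalence is written $\approx$, and $X/G$ is a variety with function field $\C(X)^G$. Vectors of $\C^m$ are multiplied coordinatewise, and $1=(1,\dots,1)$. For subspaces $R,W\subseteq\C^m$, the span of the products is $R\cdot W$. We put $R^\perp=\{f\mid\sum r_if_i=0\text{ for all }r\in R\}$, and $f\equiv f'$ means $f-f'\in R^\perp$.

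We use the \emph{no-name lemma} ([Do], Section~4): if $G$ acts on $X$ with trivial general stabilizer, then every $G$-linearized vector bundle descends to a dense open subset of $X/G$.

\section{The unirationality of $\M_{2,13}$}

Let $C$ be a general curve of genus $2$, with equation $Y^2=f(x)$, $\deg f=6$. Let $K$ be the polar divisor of $x$ and $W$ the zero divisor of $Y$. We write $L(D)=H^0(\OO_C(D))$, and $P_d$ for the polynomials in $x$ of degree at most $d$.

Given a general point $p=(x_0,Y_0)$, put $a=x-x_0$, choose $b\in P_3$ with $b(x_0)=-Y_0$, and put $c=(b^2-f)/4a\in P_5$. The function $y=(Y-b)/2a\in L(2K+p)$ has a pole at $p$ and satisfies
\[
F:=ay^2+by+c=0,\qquad \partial F/\partial y=Y.
\]
Conversely, a general such $F$ defines a pointed curve $(C,p)$. It depends on $11$ parameters. By Riemann--Roch,
\[
L(3K+p)=P_3\oplus P_1y,\quad L(5K+p)=P_5\oplus P_3y,\quad L(5K+2p)=(P_5\oplus P_3y\oplus P_1y^2)/\C F.
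\]

Let $p_i=(x_i,y_i)$, $1\le i\le12$, be points of $\{F=0\}$ with distinct $x_i$, and let $D=\sum p_i$. The relations among the evaluations of $L(5K+2p)$ at the $p_i$ are the vectors $w\in\C^{12}$ with
\begin{equation}\label{rel2}
\sum w_ix_i^k=0\ \ (0\le k\le5),\quad \sum w_iy_ix_i^k=0\ \ (0\le k\le3),\quad \sum w_iy_i^2x_i^k=0\ \ (k=0,1).
\end{equation}
By Serre duality they are the residue vectors of the differentials $\eta$ with $\operatorname{div}\eta\ge5K+2p-D$. If $p_2,\dots,p_{12}$ are general, then $D-4K-2p$ is a general class of degree $2$. In that case $\eta$ is unique up to a scalar and has no zero on $W$.

Let $X$ be the variety of data $(F,p_1,\dots,p_{12},w)$ with $h^0(D-4K-2p)=1$ and $w\neq0$ satisfying \eqref{rel2}. It is irreducible of dimension $24$ and dominates $\M_{2,13}$. The points $p_i$ determine $F$, because $L(5K+2p-D)=0$.

Let $X_1\subset X$ be the divisor where $p_1$ is the hyperelliptic conjugate of $p$. Eleven general points $p_2,\dots,p_{12}$ of the plane determine $F$, then $p_1$, then $w$ up to a scalar. Hence $X_1$ is rational. Finally, let $B$ be the $18$-dimensional variety of data $(x_1,\dots,x_{12},w)$, with distinct $x_i$, satisfying the first group of equations \eqref{rel2}.

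\begin{prop}\label{dom}
The projection $X_1\to B$ is dominant.
\end{prop}

\begin{proof}
Consider a tangent vector to the fibre at a general point of $X_1$. As $a=x-x_1$ is fixed, the variation of $F$ is an element $\nu\in L(5K+p)$, and $\delta y_i=-\nu(p_i)/Y(p_i)$. Differentiating \eqref{rel2} gives
\[
\langle u,\nu\rangle:=\sum w_i\,u(p_i)\nu(p_i)/Y(p_i)=0\qquad\text{for all }u\in L(3K+p).
\]
The differential $u\nu\eta/Y$ has at most simple poles, all on $D+W$. Thus $-\langle u,\nu\rangle$ is the sum of its residues on $W$. Evaluation on $W$ has rank $6$ on $L(5K+p)$, because $h^1(2K+p)=0$. It has rank $5$ on $L(3K+p)$, because $h^0(p)=1$. Since $\eta$ has no zero on $W$, the pairing has rank $5$. So the fibre has dimension at most $10-5=\dim X_1-\dim B$.
\end{proof}

We need the following known fact, here and in Section~4.

\begin{lemma}\label{two}
Let $q_1,q_2$ be quadratic forms over a field $k$ of characteristic $0$. Suppose that over $\bar k$ every nontrivial combination of them has rank at least $3$, and some combination has rank at least $5$. Then the affine cone $\{q_1=q_2=0\}$ is a geometrically integral complete intersection. If it has a smooth $k$-point, it is unirational over $k$.
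\end{lemma}

\begin{proof}
We may assume that $q_1$ has rank at least $5$. The coordinate ring of $\{q_1=0\}$ over $\bar k$ is then factorial. The form $q_2$ is irreducible in it, since a factorization would give a combination of rank at most $2$. This proves the first claim. After dividing by the common kernel, we get a geometrically integral intersection of two quadrics in $\PP^r$, $r\ge4$, which is not a cone. Such a variety is unirational once it has a smooth rational point ([C--S--S], Proposition~2.3).
\end{proof}

\begin{maintwo}
The moduli space $\M_{2,13}$ is unirational.
\end{maintwo}

\begin{proof}
Fix a general point of $B$ and put $P=\prod(x-x_i)$. Recall that $\sum\varphi(x_i)/P'(x_i)=0$ for $\varphi\in P_{10}$. Hence $w_i=q(x_i)/P'(x_i)$ for a general quintic $q$, with roots $\lambda_1,\dots,\lambda_5$. For the same reason, the second group of equations \eqref{rel2} says that $y_i=g(x_i)/q(x_i)$ with $g\in P_7$. By the residue theorem for $g^2x^k\,dx/(qP)$, the third group becomes
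\[
\sum_{j=1}^5\frac{\lambda_j^k\,g(\lambda_j)^2}{q'(\lambda_j)P(\lambda_j)}=0,\qquad k=0,1.
\]
These equations define a cone over a smooth quartic del Pezzo surface, with vertex $\{y\in P_2\}$.

So over a dense open subset of $B$, the solutions of \eqref{rel2} form an irreducible variety $S$ of dimension $24$. By Proposition~\ref{dom} there is a rational map $X\dashrightarrow S$, defined at the general point of $X_1$. It is injective, hence birational.

We conclude with Enriques' multisection argument. The generic fibre of $S\times_BX_1\to X_1$ has a tautological rational point. This point is not in the vertex, since $p_2,\dots,p_{12}$ are general in the plane. By Lemma~\ref{two} and the rationality of $X_1$, the variety $S\times_BX_1$ is unirational. It dominates $S$, and therefore $\M_{2,13}$.
\end{proof}

\section{The rationality of $\M_{5,n}$ for $13\le n\le14$}

Let $C\subset\PP^4$ be a general canonical curve of genus $5$, so that $C$ is cut out by three quadrics. Write $n=12+c$ with $c\in\{1,2\}$, and put $m=n-5=7+c$.

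Let $p_1,\dots,p_n\in C$ be general points. Choose coordinates $x_1,\dots,x_5$ for which $p_1,\dots,p_5$ are the coordinate points, and write
\[
p_{5+i}=[w_{1,i},\dots,w_{5,i}],\qquad w_{1,i}=1,\qquad 1\le i\le m.
\]
This defines $w_1=1$ and vectors $w_2,\dots,w_5\in\C^m$, each up to a scalar.

The quadrics through $p_1,\dots,p_5$ are spanned by the ten monomials $x_jx_k$, $j<k$. Since $h^0(2K)=12$, a quadric through all the $p_i$ contains $C$. So the products $w_jw_k$, $j<k$, span a space of dimension $7$, which is $R^\perp$ for a unique $R\in\Gr(c,m)$. Thus
\begin{equation}\label{orth}
w_jw_k\equiv0\qquad(1\le j<k\le5).
\end{equation}
In other words, the $w_j$ are pairwise orthogonal for all the diagonal forms with coefficients in $R$.

\begin{prop}\label{rank}
The space $R\cdot\langle w_1,\dots,w_4\rangle$ has dimension $4c$.
\end{prop}

\begin{proof}
Let $D=\sum p_i$ and $B=\OO_C(D-K)$. Then $B$ is a general line bundle of degree $4+c$, so $h^0(B)=c$. Consider the multiplication map
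\[
\mu\colon H^0(B)\otimes H^0(K-p_5)\longrightarrow H^0(K+B-p_5).
\]
It is clearly injective if $c=1$. If $c=2$, then $|B|$ has no base point, because the classes $K+q_0-q_1-q_2-q_3$ form a proper subvariety of $\operatorname{Pic}^6C$. By the base point free pencil trick, $\ker\mu=H^0(K-p_5-B)$. This vanishes, since $K-p_5-B$ is a general class of degree $1$.

The target of $\mu$ has dimension $7+c>4c$, and the image depends only on $(C,p_5,B)$. Once these are fixed, $D-p_5$ is a general member of $|K+B-p_5|$. Hence its equation is not in the image of $\mu$.

For $s\in H^0(B)$ and $j<k$, the product $sx_jx_k$ is a differential with at most simple poles, at $p_6,\dots,p_n$. By the residue theorem, the vector $r(s)$ of residues of $sx_1^2$ at these points lies in $R$. Suppose that $\sum_{j=1}^4r(s_j)w_j=0$. Then the section $\sigma=\sum_{j=1}^4s_jx_j$ of $\OO_C(D)$ vanishes at $p_5,\dots,p_n$. As $h^0(p_1+\dots+p_4)=1$, it vanishes on all of $D$. By the previous paragraph $\sigma=0$, and by the injectivity of $\mu$ all the $s_j$ are zero. This proves the statement.
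\end{proof}

\begin{mainfive}
The moduli spaces $\M_{5,13}$ and $\M_{5,14}$ are rational.
\end{mainfive}

\begin{proof}
Let $X$ be the variety of data $(R,[w_2],\dots,[w_5])\in\Gr(c,m)\times(\PP^{m-1})^4$ which, with $w_1=1$, satisfy \eqref{orth} and the conclusion of Proposition~\ref{rank}. We have constructed a rational map $\M_{5,n}\dashrightarrow X$. It is generically injective, since the $w_j$ determine the points $p_i\in\PP^4$ up to projectivities, and the quadrics through these points cut out $C$.

A point of $X$ is obtained by choosing $R$ and then, for $k=1,\dots,4$, a line $[w_{k+1}]$ in $(R\cdot\langle w_1,\dots,w_k\rangle)^\perp$. On $X$ this space has constant dimension $m-kc$. Hence $X$ is a tower of open subsets of projectivized vector bundles over $\Gr(c,m)$. It is therefore irreducible and rational, of dimension
\[
7c+\sum_{k=1}^4(m-kc-1)=24+c=\dim\M_{5,n}.
\]
It follows that $\M_{5,n}\approx X$.
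\end{proof}

\section{The rationality of $\M_{6,n}$ for $1\le n\le15$}

Let $S$ be the smooth quintic del Pezzo surface, whose automorphism group is the symmetric group $G=\mathfrak S_5$. A general curve of genus $6$ is isomorphic to a member of $|-2K_S|\cong\PP^{15}$, unique up to $G$ [SB1].

\begin{lemma}\label{dp}
The quotient $S^n/G$ is rational for every $n\ge1$.
\end{lemma}

\begin{proof}
The surface $S/G$ is rational by Castelnuovo's theorem. Let $k$ be its function field. The generic fibre of the first projection $S^n/G\to S/G$ is $(S')^{n-1}$, where $S'$ is the twist of $S$ by the Galois extension $\C(S)/k$. Every smooth quintic del Pezzo surface is rational over its field of definition, by the theorem of Enriques, Manin and Swinnerton-Dyer (see [SB2]). So $(S')^{n-1}$ is rational over $k$.
\end{proof}

\begin{mainsix}
The moduli space $\M_{6,n}$ is rational for $1\le n\le15$.
\end{mainsix}

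\begin{proof}
Let $U\subseteq S^n$ be the open set of $n$-tuples imposing independent conditions on $|-2K_S|$. The sections of $-2K_S$ vanishing at the $n$ points form a $G$-linearized vector bundle $E$ of rank $16-n$ on $U$. If $C\in|-2K_S|$ is general, the system $|-2K_S|$ cuts on $C$ a linear series of dimension $14$. So $n\le15$ general points of $C$ define a point of $U$, and $\M_{6,n}\approx\PP(E)/G$. By the no-name lemma, this is birational to $S^n/G\times\PP^{15-n}$. Now apply Lemma~\ref{dp}.
\end{proof}

\section{The rationality of $\M_{9,11}$ and the unirationality of $\M_{9,12}$}

Let $J$ be the space of symmetric $3\times3$ matrices and $V=\C\oplus J\oplus J\oplus\C$. The Lagrangian Grassmannian $\Sigma\subset\PP(V)$ is the closure of the set of points $[1,A,\adj A,\det A]$. It is homogeneous under $G=\mathrm{PSp}_6$. By Mukai ([Mu], Theorems A and B), a general curve of genus $9$ is a transversal section $\Sigma\cap\PP(\Lambda)$, where $\Lambda\in\Gr(9,V)$ is unique up to $G$. This model was used for pointed curves in [Lg] and [F--V].

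Write $n=9+c$ with $c\in\{2,3\}$. Let $\T$ be the scheme of data $(p_1,\dots,p_n,R)$, where $p_i\in\Sigma$ and $R$ is a $c$-dimensional space of linear relations among the $p_i$. General points on general linear section curves define an irreducible closed subset $\Z\subseteq\T$ of dimension $45+n$, and $\M_{9,n}\approx\Z/G$.

Consider the chart where $p_1=[0,0,0,1]$ and $p_2,\dots,p_n$ are given by matrices $A_2,\dots,A_n$. The stabilizer of $p_1$ acts by $A\mapsto gAg^t+A'$. We regard $R$ as a subspace of $\C^{n-1}$, and each entry of $A$ as a vector of $\C^{n-1}$. The equations of $\T$ are then $1\equiv0$, $A\equiv0$, $\adj A\equiv0$. If $A=\left(\begin{smallmatrix}t&h^t\\h&T\end{smallmatrix}\right)$ with $T$ of size $2$, they read
\begin{gather}
1\equiv0,\qquad T\equiv0,\qquad\det T\equiv0,\label{e1}\\
h\equiv0,\qquad\adj(T)h\equiv0,\label{e2}\\
t\equiv0,\qquad tT\equiv hh^t.\label{e3}
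\end{gather}
We call a solution \emph{regular} if the following open conditions on $(R,T)$ hold.
\begin{enumerate}
\item[(a)] $R\cdot\langle1,T_{22}\rangle$ has dimension $2c$.
\item[(b)] The $4c$ linear equations \eqref{e2} in $h$ are independent.
\item[(c)] $R\cdot\langle1,T_{11},T_{12},T_{22}\rangle$ has the largest dimension allowed by \eqref{e1}, namely $8$ if $c=2$ and $10$ if $c=3$.
\item[(d)] If $c=3$, the two quadratic forms on the solutions of \eqref{e2} which express the solvability of \eqref{e3} in $t$ satisfy the rank hypotheses of Lemma~\ref{two}.
\end{enumerate}
For $c=2$, condition (c) implies (a) and (b).

Choose in turn $R$, $T_{22}$, $T_{12}$, $T_{11}$, $h$, $t$. On the regular locus each step after the first solves linear equations of constant rank. The only exception is that for $c=3$ the vector $h$ varies in an integral complete intersection of two quadrics. Hence the regular solutions, if any exist, form an irreducible variety of dimension $48+c$.

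\begin{example}\label{ex}
Let $e_1,e_2,e_3$ be an orthonormal basis. We call the three matrices $H_i=2e_ie_i^t-I$ a \emph{frame}. They satisfy $\adj H_i=H_i^{-1}=H_i$ and $I+H_1+H_2+H_3=0$. Put $A_2=0$. Then a copy of $I$ and a frame give a relation $r$, with coefficient $1$ on these four matrices and $-4$ on $A_2$.

For $c=3$, take one copy of $I$ and three frames. For $c=2$, take two copies of $I$, two frames and one general matrix, and use a different copy of $I$ in each relation.

Suppose first that all frames are the standard one. Write the matrices in a real orthonormal basis with first vector $v=(1,1,1)/\sqrt3$. On a frame we have $T_i=2\bar e_i\bar e_i^{\,t}-I_2$, where the $\bar e_i\in\mathbb R^2$ have squared length $2/3$ and form angles of $120^\circ$. Three facts follow.
\begin{itemize}
\item $T_{22}$ is not constant on the frame, which gives (a).
\item No nonzero vector has the same image under the three matrices $\adj T_i$. So for each relation the four equations \eqref{e2} are independent, even when $h$ is supported on its frame. This gives (b).
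\item The functions $1,T_{11},T_{12},T_{22}$ are independent on $\{I,H_1,H_2,H_3\}$, which gives (c).
\end{itemize}
For (d), note that $2/3+\tr T$ vanishes on the frames. So its product with $r$ is the same for all three relations. Restrict to those $h$ which vanish at $A_2$ and at $I$. The solutions of \eqref{e2} then form a direct sum of three real planes, one for each frame, and the solvability conditions are $Q_1=Q_2=Q_3$. Here $Q_k=\sum h_i^th_i$ is the sum over the $k$-th frame, a positive definite form on the $k$-th plane. This gives (d).

So the solution is regular. By openness, it stays regular for general frames.
\end{example}

\begin{prop}\label{comp}
The $G$-translates of the regular solutions form a dense open subset of $\Z$.
\end{prop}

\begin{proof}
They form an irreducible open subset $\T_1\subseteq\T$ of dimension $54+c=45+n$, invariant under permutations of $p_2,\dots,p_n$. Define $\T_j$ in the same way, with $p_j$ in place of $p_1$. The element of $G$ acting by $A\mapsto A^{-1}$ exchanges the points $p_1,p_2$ of Example~\ref{ex} and preserves the shape of that example. Thus $\T_1\cap\T_2\ne\emptyset$. By symmetry, all the $\T_j$ have the same closure $\Z'$.

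Let $\Lambda\subset V$ be the span of the $p_i$, and let $V_i$ be the affine tangent space to $\Sigma$ at $p_i$. In Example~\ref{ex} with general frames, the $A_i$ span $J$. So $\Lambda$ maps onto $V/V_1=\C\oplus J$. At a general point of $\Z'$ it therefore maps onto $V/V_i$ for every $i$. In particular $\dim\Lambda$ is $8$ or $9$.

If $\dim\Lambda=8$, the $p_i$ are isolated in $\Sigma\cap\PP(\Lambda)$. Then $\dim\Z'\le\dim\Gr(8,V)+c=48+c$, which is false. Hence $\dim\Lambda=9$, and $\Sigma\cap\PP(\Lambda)$ is a smooth curve near each $p_i$. The general fibres of $\Z'\dashrightarrow\Gr(9,V)$ thus have dimension at most $n$. So this map is dominant, and $\Z'=\Z$.
\end{proof}

The next lemma combines Theorem~3.2 of [C--S--S] with Springer's theorem. Curves of odd degree are used in the same way in [H--T].

\begin{lemma}\label{quintic}
Let $k$ be a field of characteristic $0$, and let $X\subset\PP^6_k$ be defined by a pencil of quadrics. Suppose that $X$ contains a rational normal quintic $\Gamma$, defined over $k$ and spanning a hyperplane $H$. Suppose that over $\bar k$ no member of the pencil contains $H$, and some member cuts a smooth quadric on $H$. Then $X$ is geometrically integral and rational over $k$.
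\end{lemma}

\begin{proof}
A quadric of rank at most $2$ containing $\Gamma$ contains $H$. So $X$ is geometrically integral by Lemma~\ref{two}. Since $\Gamma$ has odd degree, $\Gamma\cong\PP^1_k$. Choose a general $p\in\Gamma(k)$, and coordinates with $p=[1,0,\dots,0]$. Write the two equations as $q_j=x_0\ell_j+q_j'$. Only finitely many members of the pencil are singular on $H$, so $\ell_1$ and $\ell_2$ are independent.

Eliminate $x_0$ and put $\tau=\ell_2/\ell_1$. The function field of $X$ becomes that of the quadric $\{\ell_2-\tau\ell_1=q_2'-\tau q_1'=0\}$ over $k(\tau)$. This quadric is defined by $q=q_2-\tau q_1$ on $p^\perp/p$, and $q$ is nondegenerate of rank $4$ on $(p^\perp\cap H)/p$.

The polar form of $q$ restricts to a nonzero symmetric polynomial on $\Gamma\times\Gamma$, which vanishes to even order along the diagonal. So $p$ has even multiplicity in the divisor $p^\perp\cap\Gamma$ of degree $5$. This divisor therefore contains another closed point of odd degree. By Springer's theorem, a quadratic form which is isotropic over an extension of odd degree is isotropic. Hence the form of rank $4$ is isotropic over $k(\tau)$. Our quadric thus has a smooth $k(\tau)$-point, and it is rational.
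\end{proof}

\subsection{The case $n=11$}\label{eleven}
Using $G$, we normalize $A_2=0$ and let $A_3$ be the matrix of the form $2\xi_1\xi_2+\xi_3^2$. The remaining group is $\mathrm{SO}_3$. The other eight matrices give self-adjoint operators $B_1,\dots,B_8$, of the form $A_3^{-1}A_i$. We now view $R$ in $\C^8$ and write
\[
B=\begin{pmatrix}s&a&x\\ b&s&y\\ y&x&e\end{pmatrix},\qquad a,b,e,s,x,y\in\C^8.
\]
The equations of $\T$ say that $\sum r_iB_i$ and $\sum r_i\adj B_i$ are the same scalar matrix, for every $r\in R$. Explicitly, they are $x\equiv y\equiv0$ and
\begin{gather}
a\equiv b\equiv0,\quad s\equiv e,\quad ae\equiv x^2,\quad be\equiv y^2,\quad se\equiv e+xy,\label{l1}\\
ay\equiv sx,\qquad bx\equiv sy,\label{l2}\\
s^2-ab\equiv e.\label{qq}
\end{gather}
To reduce the group further we use the skew-adjoint operator $M=[B_1,B_5]$. Put $\kappa(f,g)=f_1g_5-f_5g_1$. Then $M_{11}=\kappa(a,b)+\kappa(x,y)$, and $M$ kills the third basis vector if and only if
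\begin{equation}\label{l3}
\kappa(a,y)+\kappa(s-e,x)=0,\qquad\kappa(b,x)+\kappa(s-e,y)=0.
\end{equation}
Let $\mathcal B$ be the variety of data $(R,e,x,y)$ with $x\equiv y\equiv0$. Over a point of $\mathcal B$, the eighteen equations \eqref{l1}, \eqref{l2}, \eqref{l3} are affine-linear in $(a,s,b)\in\C^{24}$.

\medskip\noindent\emph{Claim.} Over a general point of $\mathcal B$, these equations define an affine $6$-space. In its projective closure, \eqref{qq} defines a variety $X$ as in Lemma~\ref{quintic}. At a general point of $X$ we have $M\ne0$, and $R\cdot\langle1,e,y,b\rangle=\C^8$.

\begin{proof}
Put $N=(R+eR)^\perp$, which has dimension $4$ in general. The homogeneous form of \eqref{l1} says that $a,s,b\in N$. For $z\in\C$, consider three linear conditions on $u\in N$:
\[
u(x-zy)\equiv0,\qquad\kappa(u,x+zy)=0.
\]
Their $3\times3$ minors give a solution $u(z)$, cubic in $z$. Then $\gamma(z)=(z^2u(z),zu(z),u(z))$ solves all eighteen homogeneous equations.

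Suppose that the four coefficients of $u(z)$ form a basis of $N$. The three conditions then have rank $3$ at $z=\infty$ and at $z=0$. These are the coefficients of $a$ and of $b$ in \eqref{l2} and \eqref{l3}, so the eighteen equations are independent. Moreover the six coefficients of $\gamma(z)$ are independent. So $\gamma$ is a rational normal quintic $\Gamma$ spanning the hyperplane at infinity $H$. For $r\in R$, the polar form of the corresponding quadric \eqref{qq} at $(\gamma(z),\gamma(w))$ is
\[
-(z-w)^2\beta_r(z,w),\qquad\beta_r(z,w)=\sum r_iu_i(z)u_i(w).
\]
In particular $\Gamma\subset X$. It remains to check open conditions, and we do so on one family.

Take $R=\langle r^1,r^2\rangle$, with $r^1$ supported on $I_1=\{1,\dots,4\}$ and $r^2$ on $I_2=\{5,\dots,8\}$. Let all data be otherwise general. Then $N=N_1\oplus N_2$, where $N_j\subset\C^{I_j}$ is a plane. Let $m_j(z)\in N_j$ be a solution of $m_j(z)(x-zy)\equiv0$, linear in $z$. Let $\lambda_j(z)$ and $\mu_j(z)$ be the coordinates of $m_j(z)$ and of $x+zy$ at the first index of $I_j$. Put $\delta_j(z,w)=\sum_i r^j_im_j(z)_im_j(w)_i$. Then, up to a constant,
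\begin{gather*}
u=\lambda_2\mu_1m_1+\lambda_1\mu_2m_2,\\
\beta_{r^1}=(\lambda_2\mu_1)(z)\,(\lambda_2\mu_1)(w)\,\delta_1,\qquad\beta_{r^2}=(\lambda_1\mu_2)(z)\,(\lambda_1\mu_2)(w)\,\delta_2.
\end{gather*}

The linear polynomials $\lambda_j,\mu_j$ and the symmetric forms $\delta_j$ of bidegree $(1,1)$ are general and independent of one another. To see this, send $x|_{I_j}$ to its first coordinate and to the functional $u\mapsto\sum r_i^jx_iu_i$ on $N_j$. This is an isomorphism from a $3$-dimensional space onto $\C\oplus N_j^*$: an element of the kernel is a combination of $1$ and $e$ subject to two independent conditions. So $m_j$ and $\mu_j$ are arbitrary. Moreover the form $\sum r^j_iu_i^2$ is nondegenerate on $N_j$ and on the kernel of the first coordinate, as one sees by taking $r^j$ positive and $e$ real. So the pair $(\delta_j,\lambda_j)$ is general, once we allow $r^j$ to be rescaled.

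Thus $\lambda_2\mu_1$ and $\lambda_1\mu_2$ are coprime quadratics, and the coefficients of $u$ form a basis of $N$. The forms $\beta_{r^1},\beta_{r^2}$ are independent, so no quadric of the pencil contains $H$. Now specialize to $\lambda_2=\mu_1=\delta_1=1$, $\lambda_1=\mu_2=z$, $\delta_2=zw$. Then $(z-w)^2\beta_{r^1+r^2}=(z-w)^2(1+z^3w^3)$, whose $6\times6$ coefficient matrix is invertible. So Lemma~\ref{quintic} applies, and $X$ is integral.

For general $z$, the vectors $1,e,y,m_j(z)$ are independent on $I_j$. So the determinant expressing $R\cdot\langle1,e,y,b\rangle=\C^8$, which is homogeneous in $b$, is nonzero at $\gamma(z)$. Hence it is nonzero at a general point of $X$.

Finally, if $M_{11}$ vanished on $X$, its homogenization would lie in the pencil. Its polar form on $\Gamma$ is $(z^2-w^2)\kappa(u(z),u(w))$, which is nonzero and divisible by $\lambda_1(z)\lambda_2(z)$. No nonzero combination of $\beta_{r^1}$ and $\beta_{r^2}$ is divisible by this product. So $M\ne0$.
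\end{proof}

Let $\mathcal Y$ be the irreducible total space of these varieties $X$ over a dense open subset of $\mathcal B$. The entries $b,y,e$ form a principal $2\times2$ block of $A_3B$. By the Claim, after a permutation of the basis a general point of $\mathcal Y$ satisfies (c). So it lies in $\Z$ by Proposition~\ref{comp}. At such a point $M$ has rank $2$, and its kernel is the third coordinate axis.

Now $\ker M$ defines an equivariant rational map from the normalized part of $\Z$ to the variety $\mathrm{SO}_3/\mathrm O_2$ of non-isotropic lines. The group $\mathrm O_2$ permutes transitively the components of the fibre over the third axis. A dense open subset of $\mathcal Y$ is open in this fibre and $\mathrm O_2$-stable. We conclude that
\[
\M_{9,11}\approx\mathcal Y/\mathrm O_2.
\]

\subsection{The case $n=12$}\label{twelve}
We work in the chart \eqref{e1}--\eqref{e3}. The regular locus has dimension $51$, and $R$ varies in a Grassmannian $\Gr(3,10)$ of dimension $21$. For a unit vector $v\in\C^3$, put $\pi_v(R,A)=(R,A|_{v^\perp})$. In an orthonormal basis with first vector $v$, this is the map $(R,A)\mapsto(R,T)$. Its regular fibres are affine bundles over cones as in Lemma~\ref{two}.

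Let $o$ be the point of Example~\ref{ex} with three standard frames. For $v=(1,1,1)/\sqrt3$, it is regular. Taking traces in \eqref{e3} gives $Q_1=Q_2=Q_3=8/3\neq0$ at $o$, so $\pi_v$ is smooth there. Both properties therefore hold for general $v$.

\medskip\noindent\emph{Claim.} The kernels of the maps $d\pi_v$ at $o$, for general $v$, span a space of dimension at least $30$.

\begin{proof}
The kernel of $d\pi_v$ consists of the first-order deformations with $R$ fixed and $\delta A_i=v\xi_i^t+\xi_iv^t$. Taking $\xi_i=\xi$ constant and varying $v$, we can move $A_2$ in all $6$ directions. Taking $\xi_i=A_i\xi$, we fix $A_2$ and move $I$ in all $6$ directions.

Now deform only one frame $H_1,H_2,H_3$. The linearized equations are $\sum\delta H_i=0$ and, for $\{i,j,k\}=\{1,2,3\}$,
\[
(\delta H_i)_{jk}=0,\qquad(\delta H_i)_{kk}+(\delta H_k)_{ii}=0.
\]
They are satisfied by
\begin{align*}
\xi_1&=(v_1(v_2^2-v_3^2),\ v_1^2v_2,\ -v_1^2v_3),\\
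\xi_2&=(-v_1v_2^2,\ v_2(v_3^2-v_1^2),\ v_2^2v_3),\\
\xi_3&=(v_1v_3^2,\ -v_2v_3^2,\ v_3(v_1^2-v_2^2)).
\end{align*}
Among the entries of the $\delta H_i$ are $2v_1^2v_2^2$, $v_1v_2(v_1^2+v_2^2-v_3^2)$ and their cyclic permutations. These six forms are independent. So each frame contributes $6$ more dimensions, for a total of $6+6+18=30$.
\end{proof}

Let $\Delta$ be the set of diagonal solutions $A=\operatorname{diag}(\alpha,\beta,\gamma)$ with $\dim R\cdot\langle1,\alpha,\beta\rangle=9$. It contains $o$. Its points are obtained by choosing
\[
R,\qquad\alpha\in R^\perp,\qquad\beta\in(R\cdot\langle1,\alpha\rangle)^\perp,\qquad\gamma\in(R\cdot\langle1,\alpha,\beta\rangle)^\perp.
\]
So $\Delta$ is rational and dominates $\Gr(3,10)$.

\begin{mainnine}
The moduli space $\M_{9,11}$ is rational, and $\M_{9,12}$ is unirational.
\end{mainnine}

\begin{proof}
Let $n=11$, and keep the notation of Section~\ref{eleven}. The group $\mathrm O_2$ acts trivially on $R$ and $e$. It acts on each pair $(x_i,y_i)$ as the orthogonal group of the form $xy$. Thus its general stabilizer on $\mathcal B$ is trivial, and
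\[
\mathcal B/\mathrm O_2\approx\Gr(2,8)\times\C^8\times(\C^2)^6/\mathrm O_2.
\]
The last factor is rational: the scalar products of the six vectors with the first two are coordinates on it.

The affine $6$-spaces and the pencils \eqref{qq} are $\mathrm O_2$-stable. So are the curves $\Gamma$, since $\Gamma$ consists of all points of $H$ at which $a,s,b$ are proportional vectors with $s^2=ab$. By the no-name lemma all these objects descend to $k=\C(\mathcal B)^{\mathrm O_2}$. Lemma~\ref{quintic} shows that $\mathcal Y/\mathrm O_2$ is rational over $k$. Hence $\M_{9,11}$ is rational.

Let $n=12$, and keep the notation of Section~\ref{twelve}. Let $Z$ be an irreducible closed unirational subvariety of the chart which contains $\Delta$ and has maximal dimension. Fix finitely many general vectors $v$ which suffice for the Claim of that section. Since $o\in Z$, the generic point of $Z$ is regular for each of them, and it is a smooth point of its $\pi_v$-fibre. By Lemma~\ref{two}, the closure of the union of the fibres through general points of $Z$ is unirational. It contains $Z$, so it equals $Z$.

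Hence at a general point the tangent space to $Z$ contains each $\ker d\pi_v$. By semicontinuity, these kernels span at least $30$ dimensions, along which $R$ is constant. Since $Z$ dominates $\Gr(3,10)$, we get $\dim Z\ge51$. So $Z$ is the closure of the regular locus. By Proposition~\ref{comp} it dominates $\M_{9,12}$.
\end{proof}

\begin{thebibliography}{C--S--S}

\bibitem[A--B]{AB} D. Agostini, I. Barros, \emph{Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline\M_{g,n}$}, arXiv:2008.12826.

\bibitem[B--C--F]{BCF} E. Ballico, G. Casnati, C. Fontanari, \emph{On the birational geometry of moduli spaces of pointed curves}, Forum Math. 21 (2009).

\bibitem[C--F]{CF} G. Casnati, C. Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. London Math. Soc. 75 (2007); arXiv:math/0504249.

\bibitem[C--S--S]{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I}, J. reine angew. Math. 373 (1987).

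\bibitem[dP]{dP} R. de Preter, \emph{The Kodaira classification of the moduli space of pointed curves in genus $3$}, arXiv:2506.23812.

\bibitem[Do]{Do} I. Dolgachev, \emph{Rationality of fields of invariants}, Proc. Sympos. Pure Math. 46, Part 2 (1987).

\bibitem[E--P]{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

\bibitem[F--V]{FV} G. Farkas, A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013).

\bibitem[H--T]{HT} B. Hassett, Yu. Tschinkel, \emph{Rationality of complete intersections of two quadrics over nonclosed fields}, with an appendix by J.-L. Colliot-Th\'el\`ene, Enseign. Math. 67 (2021).

\bibitem[K--T]{KT} H. Keneshlou, F. Tanturri, \emph{On the unirationality of moduli spaces of pointed curves}, arXiv:2003.07888.

\bibitem[Lg]{Lg} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).

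\bibitem[Mu]{Mu} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172 (2010).

\bibitem[RO]{RO} \'A. D. R\'\i os Ortiz, \emph{The moduli of curves is stably rational for $g\le10$}, arXiv:2612.18104.

\bibitem[Sc]{Sc} I. Schwarz, \emph{Birational geometry of moduli spaces of pointed curves}, arXiv:2101.06776.

\bibitem[SB1]{SB1} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989).

\bibitem[SB2]{SB2} N. I. Shepherd-Barron, \emph{The rationality of quintic Del Pezzo surfaces---a short proof}, Bull. London Math. Soc. 24 (1992).

\end{thebibliography}

\end{document}
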